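\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{{\cal H}^1}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}
\def\Id{\mathbf{Id}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\SO{\mathrm{SO}}
\def\PW{P\mbox{-}W}
\def\weakly{\rightharpoonup}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the Griffith-Euler-Bernoulli\\[1mm] theory for thin brittle beams}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
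\end{center}
\bigskip

\begin{abstract}
B.~Schmidt has shown that the nonlinear Griffith energies of a thin planar strip, scaled so that bending and fracture compete, $\Gamma$-converge to the Euler-Bernoulli energy of the midline plus a multiple of the number of its jumps and kinks. His proof rests on a difficult quantitative piecewise rigidity theorem in $SBV$. We give a short proof of this result and of the accompanying compactness theorem. Apart from textbook facts, it uses only the Friesecke-James-M\"uller estimate for Sobolev maps and Ambrosio's compactness theorem. No limiting strain is constructed: the change of direction along the beam is estimated directly with one explicit test function. The a priori bound on the deformation gradient in the original model turns out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Since Euler, the energy of a thin inextensible beam has been modeled by the integral of its squared curvature. Rigorous derivations of such bending theories from nonlinear elasticity became possible with the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM}, by which a gradient that is close to the set of rotations is close to a single rotation. For brittle materials, the variational form of Griffith's theory due to Francfort and Marigo \cite{FM} adds a term proportional to the size of the crack. Deformations may then jump, and the estimate of \cite{FJM} fails for them.

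Thin brittle films in the membrane regime were treated by Braides and Fonseca \cite{BF}. The bending regime was reached by Schmidt \cite{S}. For deformations $v$ of the strip $(0,L)\times(-\frac h2,\frac h2)$ he proved that the functionals
$$ h^{-3}\int W(\nabla v)\,dx+\beta h^{-1}\cH(J_v) $$
$\Gamma$-converge, as $h\to0$, to
$$ \frac{\alpha}{24}\int_0^L|\kappa|^2\,dt+\beta\,\#(J_{\bar y}\cup J_{\bar y'}), $$
where $\bar y$ is a piecewise $W^{2,2}$ curve of unit speed with curvature $\kappa$. The proof applies the quantitative piecewise rigidity theorem of Friedrich and Schmidt \cite{FS}, itself the outcome of a long multiscale construction, on many small rectangles. The resulting modified deformations are then glued together, and their limiting strain is identified by a closure theorem in $GSBD$. Later, Ginster and Gladbach \cite{GG} treated the geometrically linear beam by means of the Korn inequality for functions with small jump set of Cagnetti, Chambolle and Scardia \cite{CCS}. Nonlinear rods and plates with voids have been studied in \cite{SS,FKZ} under additional assumptions on, or a regularization of, the voids. We know of no second proof of the theorem in \cite{S}.

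In this article we give a proof that needs none of these refined rigidity results. Rescale the strip to thickness $1$. It then has length $L/h$, elastic energy $O(h)$ and total crack length $O(1)$. The approaches of \cite{S,GG} control the strain in $L^2$ by the elastic energy, after a careful modification around the cracks. Our starting point is that the total turning of the beam is a quantity of order $1$, so that much cruder estimates suffice to compute it. There are three steps.

1.\ On a rectangle containing cracks of length $\ell$, the deformation agrees with a Lipschitz map outside a set of area $O(\ell^2)$, up to a term bounded by the elastic energy. Its gradient is therefore close to a rotation and almost curl free, with errors that are \emph{quadratic} in $\ell$ (Corollary \ref{cor:rig}).

2.\ Testing the curl with an explicit function bounds the change of direction across a window of length $K$ by the elastic energy, with a constant that is sharp as $K\to\infty$, plus $C_K\ell^2$ (Lemma \ref{lem:bend}). Since the crack lengths have a bounded sum, the errors from the windows with very short cracks add up to a small amount.

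3.\ The remaining windows are bounded in number, so qualitative information is enough there. A compactness argument shows that cracks of total length at most $\lambda<1$ cannot produce a kink (Lemma \ref{lem:heal}).

Steps 2 and 3 combine into one inequality, Corollary \ref{cor:window}. Integrating it along the beam gives at once the regularity of the limit, the bending constant and the cost of a crack.

Several ingredients are adaptations of known ideas. Step 1 is a Lipschitz truncation as in Acerbi and Fusco \cite{AF} and, for $SBV$, Ambrosio \cite{A94}. The jump part is absorbed by truncating the function, as in the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DCL}. Stronger replacement results, for symmetrized gradients, can be found in \cite{CFI,CCS}. For bounded gradients, Corollary \ref{cor:rig}(i) also follows from the curl estimate of Chambolle, Giacomini and Ponsiglione \cite{CGP} and the rigidity estimate of M\"uller, Scardia and Zeppieri \cite{MSZ}. The approximation by piecewise constant rotations follows \cite{FJM,CGP}, and in Step 3 we reprove the part of the piecewise rigidity theorem of \cite{CGP} that we need. Cutting along level sets to obtain boundedness is a standard device, see e.g.\ \cite{F19}. That incomplete cracks heal was shown in \cite{S}, and \cite{GG} contains a quantitative linear version based on segments which miss the crack. The recovery sequence is that of \cite{FJM,S}. Our contribution is Step 2, together with the observation that it makes the crude estimate of Step 1 sufficient.

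\begin{notation}
We set $\omega=(-\frac12,\frac12)$ and $a^\perp=(-a_2,a_1)^T$. The matrix with columns $a,b$ is $(a\mid b)$. Matrices carry the Euclidean norm, and $e(X)=\frac12(X+X^T)$. For a deformation $w$ we abbreviate $d_w=\dist(\nabla w,\SO(2))$. Constants $C$ may change from line to line. They never depend on $h$ or on the window length $K$, whereas constants $C_K$ may depend on $K$.
\end{notation}

\section{Main results}\label{sec:main}

We use the setting of \cite{S}. The stored energy function $W:\R^{2\times2}\to[0,\infty)$ has the following properties.
\begin{itemize}
\item[(i)] $W$ is continuous, and of class $C^3$ near $\SO(2)$.
\item[(ii)] $W(RX)=W(X)$ whenever $R\in\SO(2)$.
\item[(iii)] $W$ vanishes on $\SO(2)$, and $W\ge c\dist^2(\cdot,\SO(2))$ for some $c>0$.
\end{itemize}
Let $\cQ$ be the quadratic form given by the Hessian of $W$ at $\Id$, and put
\begin{align}\label{eq:alpha}
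 \alpha=\min_{\gamma\in\R^2}\cQ\big((\e_1\mid\gamma)\big).
\end{align}
By (ii) and (iii), $\cQ(X)=\cQ(e(X))\ge c|e(X)|^2$. In particular $\alpha>0$ and $\cQ(X)\ge\alpha X_{11}^2$ for all $X$.

Fix $L,\beta>0$ and $M>\max\{2,L\}$. On $\Omega=(0,L)\times\omega$ we write $\nabla_hy=(\partial_1y\mid h^{-1}\partial_2y)$ and define
$$ \cA^h=\big\{y\in SBV(\Omega;\R^2):\|y\|_{L^\infty}\le M,\ \|\nabla_hy\|_{L^\infty}\le M\big\}. $$
For $y\in\cA^h$, with $\nu$ the normal to $J_y$, the rescaled Griffith energy is
$$ I^h(y)=h^{-2}\int_\Omega W(\nabla_hy)\,dx+\beta\int_{J_y}|(\nu_1,h^{-1}\nu_2)|\,d\cH. $$

Let $\PW^{k,2}$ be the space of curves $\bar y:(0,L)\to\R^2$ that are of class $W^{k,2}$ on each component of the complement of some finite set. The class $\cA$ consists of the maps $y(x)=\bar y(x_1)$ with $\bar y\in\PW^{2,2}$, $|\bar y|\le M$ and $|\bar y'|=1$ a.e. For $y\in\cA$ let $\kappa=\bar y''\cdot(\bar y')^\perp$ and
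$$ I^0(y)=\frac{\alpha}{24}\int_0^L|\kappa|^2\,dt+\beta\,\#(J_{\bar y}\cup J_{\bar y'}). $$
Both functionals are extended by $+\infty$ to the rest of $SBV(\Omega;\R^2)$. We will prove the following two results, which are Theorems 2.1 and 2.2 of \cite{S}.

\begin{theorem}[Gamma-convergence]\label{thm:gamma}
As $h\to0$, $I^h$ $\Gamma$-converges to $I^0$ in the $L^1$ topology. That is, for every $y\in SBV(\Omega;\R^2)$:
\begin{itemize}
\item[(i)] if $y^h\to y$ in $L^1$, then $\liminf_{h\to0}I^h(y^h)\ge I^0(y)$;
\item[(ii)] there are $y^h\to y$ in $L^1$ with $\lim_{h\to0}I^h(y^h)=I^0(y)$.
\end{itemize}
\end{theorem}

\begin{theorem}[compactness]\label{thm:comp}
If $h\to0$ and $I^h(y^h)\le C$, then there is $y\in\cA$ such that, along a subsequence, $y^h\to y$ in $L^1$ and $\nabla_hy^h\to(\partial_1y\mid(\partial_1y)^\perp)$ in $L^2$.
\end{theorem}

\begin{rem}
The constraint $\|\nabla_hy\|_{L^\infty}\le M$ is needed in \cite{S} in order to apply \cite{FS}. Our proofs of Theorems \ref{thm:gamma}(i) and \ref{thm:comp} do not use it. Both theorems therefore remain true if it is deleted from the definition of $\cA^h$.
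\end{rem}

\section{Preliminaries: $\bm{SBV}$ and geometric rigidity}\label{sec:prelim}

We refer to \cite{AFP} for functions of bounded variation. For $u\in SBV$, $J_u$ is the jump set and $\nabla u=(\partial_1u\mid\partial_2u)$ is the density of the absolutely continuous part of $Du$. We write $u\in SBV^2$ if in addition $\nabla u\in L^2$ and $\cH(J_u)<\infty$. Throughout this section $U=U_1\times U_2$ is a bounded open rectangle. We rely on two theorems.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:FJM}
For every $u\in W^{1,2}(U;\R^2)$ there is $R\in\SO(2)$ with $\|\nabla u-R\|_{L^2(U)}\le C\|d_u\|_{L^2(U)}$. The constant depends only on the aspect ratio of $U$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{AFP}}]\label{thm:Amb}
Let $u_k\in SBV^2(U;\R^2)$ satisfy $\|u_k\|_{L^\infty}+\|\nabla u_k\|_{L^2}+\cH(J_{u_k})\le C$. Then there is $u\in SBV^2(U;\R^2)$ such that, along a subsequence, $u_k\to u$ in $L^1$, $\nabla u_k\weakly\nabla u$ in $L^2$, and $\cH(J_u\cap A)\le\liminf_k\cH(J_{u_k}\cap A)$ for all open $A\subset U$.
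\end{theorem}

We also use the following standard facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item \emph{Locality.} If $u,v\in BV(U)$, then $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
\item \emph{Chain rule.} If $w\in SBV(U;\R^2)$ and $f:\R^2\to[0,\delta]$ is $1$-Lipschitz, then $|D(f\circ w)|\le|\nabla w|{\cal L}^2+\delta\,\cH\lfloor J_w$.
\item \emph{Coarea formula.} If $u\in SBV(U)$, then $\{u>a\}$ has finite perimeter for a.e.\ $a$, and $\int_\R|D\chi_{\{u>a\}}|(U\setminus J_u)\,da=\int_U|\nabla u|\,dx$.
\item \emph{Slicing.} If $F\in BV(U)$ and $|DF|(U_1\times B)=0$ for a Borel set $B\subset U_2$, then $F(\cdot,x_2)$ is a.e.\ constant for a.e.\ $x_2\in B$. The same holds with the variables exchanged.
\end{itemize}

Finally, let $G\subset\R^2$ be bounded, open and convex, and let $u\in BV(G)$ have mean value $u_G$. At every Lebesgue point $x\in G$, with $u(x)$ the Lebesgue value,
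\begin{align}\label{eq:pot}
 |u(x)-u_G|\le C\,\frac{(\diam G)^2}{|G|}\int_G\frac{d|Du|(z)}{|x-z|}.
\end{align}
For smooth $u$ this is \cite[Lemma 7.16]{GT}. The general case follows by applying it to mollifications $u*\rho_\eps$ on convex sets exhausting $G$, because $\rho_\eps*|\cdot|^{-1}\le C|\cdot|^{-1}$.

\section{Modification, approximation and compactness}\label{sec:comp}

\subsection{Lipschitz modification}

In this paragraph $Q$ is an open rectangle, $w\in SBV^2(Q;\R^2)$, and constants depend only on the aspect ratio of $Q$. We set
$$ \cE(w,Q)=\int_Qd_w^2\,dx+\big(\cH(J_w\cap Q)\big)^2. $$

\begin{lemma}\label{lem:lip}
There is a $C$-Lipschitz map $\tilde w:Q\to\R^2$ with $|\{\tilde w\ne w\}|\le C\cE(w,Q)$.
\end{lemma}

\begin{proof}
Let $d^*$ be the Hardy-Littlewood maximal function of $d_w\chi_Q$, and let
$$ P(x)=\int_{J_w}\frac{d\cH(z)}{|x-z|}. $$
Take two Lebesgue points $x\ne x'$ of $w$ and put $r=|x-x'|$, $\delta=|w(x)-w(x')|$. The convex set $G=Q\cap B_{2r}(x)$ contains both points, and $|G|\ge r^2/C$. The function $u=\min\{|w-w(x)|,\delta\}$ has the Lebesgue values $u(x)=0$ and $u(x')=\delta$. By the chain rule,
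$$ |Du|\le(\sqrt2+d_w){\cal L}^2+\delta\,\cH\lfloor J_w. $$
Summing over dyadic annuli gives $\int_G(\sqrt2+d_w(z))|x-z|^{-1}\,dz\le Cr(1+d^*(x))$, and likewise at $x'$. So \eqref{eq:pot}, applied at $x$ and at $x'$, yields
$$ \delta\le C_0\,r\,\big(1+d^*(x)+d^*(x')\big)+C_0\,\delta\,\big(P(x)+P(x')\big). $$
Let $E_1=Q\cap\{d^*>1\}$ and $E_2=Q\cap\{P>\frac1{4C_0}\}$. If $x,x'\notin E_1\cup E_2$, the last term can be absorbed, and $\delta\le6C_0r$. Hence $w$ agrees a.e.\ outside $E_1\cup E_2$ with a $C$-Lipschitz map, which we extend to $Q$.

The maximal theorem gives $|E_1|\le C\int_Qd_w^2$. Among sets of given area, the integral of $|\cdot-z|^{-1}$ is largest on a disc centered at $z$. Therefore
$$ \frac{|E_2|}{4C_0}\le\int_{J_w}\int_{E_2}\frac{dx}{|x-z|}\,d\cH(z)\le2\sqrt{\pi|E_2|}\;\cH(J_w), $$
so that $|E_2|\le C(\cH(J_w))^2$.
\end{proof}

\begin{corollary}\label{cor:rig}
\begin{itemize}
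\item[(i)] There is $R\in\SO(2)$ with $\int_Q|\nabla w-R|^2\,dx\le C\cE(w,Q)$.
\item[(ii)] For every Lipschitz function $\psi$ that vanishes on $\partial Q$,
$$ \Big|\int_Q\big(\partial_1w\,\partial_2\psi-\partial_2w\,\partial_1\psi\big)\,dx\Big|\le C\|\nabla\psi\|_{L^\infty}\,\cE(w,Q). $$
\end{itemize}
\end{corollary}

\begin{proof}
By locality, $|\nabla w-\nabla\tilde w|\le(C+d_w)\chi_{\{\tilde w\ne w\}}$ a.e. Consequently
$$ \int_Q\big(|\nabla w-\nabla\tilde w|+|\nabla w-\nabla\tilde w|^2\big)\,dx\le C\int_{\{\tilde w\ne w\}}(1+d_w^2)\,dx\le C\cE(w,Q). $$
Now (i) follows from Theorem \ref{thm:FJM} applied to $\tilde w$, and (ii) from the fact that the integral vanishes when $w$ is replaced by $\tilde w$.
\end{proof}

\subsection{Approximation by piecewise constant rotations}

\begin{lemma}\label{lem:grid}
Let $U=(0,N)\times\omega$ with $N\in\N$, let $w\in SBV^2(U;\R^2)$ and $1/s\in\N$. Tile $U$ by squares of side $s$. There is a map $R^s:U\to\SO(2)$, constant on each square, such that
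\begin{align}
 \int_U|\nabla w-R^s|^2\,dx&\le C\big(\|d_w\|_{L^2(U)}^2+s\,\cH(J_w)\big),\label{eq:grid1}\\
 |DR^s|(A)&\le C\big(s^{-1}\sqrt N\,\|d_w\|_{L^2(U)}+\cH(J_w\cap A_{3s})\big)\label{eq:grid2}
\end{align}
for all open $A\subset U$. Here $A_{3s}$ is the $3s$-neighborhood of $A$ and $C$ is universal.
\end{lemma}

\begin{proof}
On a square $q$ let $R^s=R_q$ be the rotation from Corollary \ref{cor:rig}(i), and put $\ell_q=\cH(J_w\cap q)$. Then
$$ \int_q|\nabla w-R_q|^2\,dx\le C\Big(\int_qd_w^2\,dx+s\,\ell_q\Big). $$
For $\ell_q\le s$ this is the corollary, and for $\ell_q>s$ it follows from $|\nabla w-R_q|\le d_w+C$. Summing over $q$ gives \eqref{eq:grid1}.

Let $q,q'$ share a side, and let $p$ be the open rectangle which they form. The mass of $|DR^s|$ on the common side is $s|R_q-R_{q'}|$. Comparing $R_q$ and $R_{q'}$ with the rotation that Corollary \ref{cor:rig}(i) provides on $p$, we obtain
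$$ s|R_q-R_{q'}|\le C\sqrt{\cE(w,p)}\le C\big(\|d_w\|_{L^2(p)}+\cH(J_w\cap p)\big). $$
There are at most $2Ns^{-2}$ such rectangles. Each has diameter less than $3s$, and no point lies in more than four of them. Summing over the sides that meet $A$ and using the Cauchy-Schwarz inequality gives \eqref{eq:grid2}.
\end{proof}

\subsection{Compactness of bounded energy sequences}\label{sec:seq}

Let $h\to0$ and $I^h(y^h)\le C$. We pass to the strip of unit thickness by setting
$$ w^h(x)=h^{-1}y^h(hx_1,x_2),\qquad x\in(0,L/h)\times\omega. $$
Then $w^h\in SBV^2\cap L^\infty$ and $\nabla w^h(x)=\nabla_hy^h(hx_1,x_2)$. Define numbers $b_h$ and measures $\mu_h$ on $[0,L]$ by
\begin{align*}
 b_h&=h^{-1}\int W(\nabla w^h)\,dx=h^{-2}\int_\Omega W(\nabla_hy^h)\,dx,\\
 \mu_h(A)&=\cH\big(J_{w^h}\cap(h^{-1}A\times\omega)\big)=\int_{J_{y^h}\cap(A\times\omega)}|(\nu_1,h^{-1}\nu_2)|\,d\cH,
\end{align*}
so that $I^h(y^h)=b_h+\beta\mu_h([0,L])$. Along a subsequence, $b_h\to b$ and $\mu_h\to\mu$ weakly* on $[0,L]$. The set
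$$ \Sigma=\{t\in(0,L):\mu(\{t\})\ge1\} $$
is finite, and
\begin{align}\label{eq:budget}
 \lim_{h\to0}I^h(y^h)=b+\beta\mu([0,L])\ge b+\beta\,\#\Sigma.
\end{align}

\begin{lemma}\label{lem:comp}
There is $\bar y\in\PW^{1,2}$ with $|\bar y|\le M$, $|\bar y'|=1$ a.e.\ and $J_{\bar y}\subset\Sigma$ such that, along a further subsequence, $y^h\to\bar y$ in $L^1(\Omega)$ and $\nabla_hy^h\to(\bar y'\mid(\bar y')^\perp)$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
By property (iii) of $W$, $\nabla_hy^h$ is bounded in $L^2$. For $h\le1$ we have $|\nabla y^h|\le|\nabla_hy^h|$ and $\cH(J_{y^h}\cap(A\times\omega))\le\mu_h(A)$. So Theorem \ref{thm:Amb} yields a limit $y\in SBV^2(\Omega;\R^2)$ with $|y|\le M$. Since
$$ |D_2y^h|(\Omega)\le h\|\nabla_hy^h\|_{L^1}+2Mh\,\mu_h([0,L])\to0, $$
we have $y(x)=\bar y(x_1)$. Thus $\bar y\in\PW^{1,2}$ and $J_y=J_{\bar y}\times\omega$. If $t\in J_{\bar y}$ and $A\subset(0,L)$ is an open interval containing $t$, then
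$$ 1\le\cH\big(J_y\cap(A\times\omega)\big)\le\liminf_{h\to0}\mu_h(A)\le\mu(\bar A). $$
Shrinking $A$ shows that $t\in\Sigma$.

Next apply Lemma \ref{lem:grid} to $w^h$ with $s=1$ and $N=\lfloor L/h\rfloor$, noting that $\|d_{w^h}\|_{L^2}^2\le Ch$. The resulting rotations depend only on $x_1$. Rescale them to $(0,Nh)$ and extend them by $\Id$ to maps $R_h:(0,L)\to\SO(2)$. By \eqref{eq:grid2} the $R_h$ are bounded in $BV(0,L)$. By \eqref{eq:grid1}, and since $L-Nh<h$, we have $\int_\Omega|\nabla_hy^h-R_h|^2\le Ch$. Hence a subsequence of $\nabla_hy^h$ converges strongly in $L^2$ to an $\SO(2)$-valued map. Its first column is $\bar y'$, because $\partial_1y^h\weakly\bar y'$. Its second column is therefore $(\bar y')^\perp$.
\end{proof}

To obtain Theorem \ref{thm:comp} it remains to show that $\bar y\in\PW^{2,2}$. This will come out of the lower bound.

\section{Energy estimates and $\mathbf{\Gamma}$-convergence}\label{sec:gamma}

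Let $Q_t=(t,t+1)\times\omega$. We measure the direction of a deformed strip at $t$ by the weighted average
$$ T_w(t)=\int_{Q_t}\partial_1w(x)\,\zeta(x_2)\,dx,\qquad\zeta(x_2)=\tfrac32-6x_2^2. $$
The weight is the parabolic shear stress profile of classical beam theory. It satisfies
$$ \zeta\ge0\ \text{ on }\omega,\qquad\zeta(\pm\tfrac12)=0,\qquad\int_\omega\zeta=1,\qquad\int_\omega|\zeta'|^2=12. $$
In the next two paragraphs we fix $K\in\N$ and estimate $T_w(K)-T_w(0)$ for deformations of the window $U=(0,K+1)\times\omega$.

\subsection{Elastic energy estimate}

We first note that
\begin{align}\label{eq:taylor}
 \sqrt{\cQ(X)}\le\sqrt{2W(\Id+X)}+C|X|^2\qquad\text{for all }X\in\R^{2\times2}.
\end{align}
Only small $X$ need to be considered, as $\sqrt{\cQ(X)}\le C|X|$. For these the polar decomposition gives $W(\Id+X)=W(\Id+V)$ with a symmetric matrix $V=e(X)+O(|X|^2)$. From $|2W(\Id+V)-\cQ(V)|\le C|V|^3$ and $\cQ(V)\ge c|V|^2$ we get $\sqrt{2W(\Id+V)}=\sqrt{\cQ(V)}+O(|X|^2)$. Since $\sqrt{\cQ}$ is a seminorm and $\cQ(e(X))=\cQ(X)$, \eqref{eq:taylor} follows.

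\begin{lemma}\label{lem:bend}
Let $w\in SBV^2(U;\R^2)$, $g=\int_UW(\nabla w)\,dx$ and $\ell=\cH(J_w)$. Then
$$ |T_w(K)-T_w(0)|\le\Big(\sqrt{24K/\alpha}+C\Big)\sqrt g+C_K(g+\ell^2), $$
where $C$ depends only on $W$, and $C_K$ only on $W$ and $K$.
\end{lemma}

\begin{proof}
The function
$$ \psi(x)=\min\{x_1,\,1,\,K+1-x_1\}\,\zeta(x_2) $$
vanishes on $\partial U$, and
$$ \|\nabla\psi\|_{L^\infty}\le C,\qquad\|\partial_1\psi\|_{L^2}\le C,\qquad\|\partial_2\psi\|_{L^2}\le\sqrt{12K}. $$
Take $R$ from Corollary \ref{cor:rig}(i) on $U$ and set $X=R^T\nabla w-\Id$. As $\int_U\nabla\psi=0$ and $\cE(w,U)\le C(g+\ell^2)$, the two parts of that corollary give
\begin{align}\label{eq:X}
 \int_U|X|^2\,dx+\Big|\int_U(X_{11}\partial_2\psi-X_{12}\partial_1\psi)\,dx\Big|\le C_K(g+\ell^2).
\end{align}
Since $\partial_1\psi=(\chi_{Q_0}-\chi_{Q_K})\zeta$, we have
$$ R^T\big(T_w(0)-T_w(K)\big)=\int_U\begin{pmatrix}X_{11}\\X_{21}\end{pmatrix}\partial_1\psi\,dx. $$
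Write $X_{21}=(X_{12}+X_{21})-X_{12}$, and use \eqref{eq:X} to replace $\int X_{12}\partial_1\psi$ by $\int X_{11}\partial_2\psi$. Only the symmetric part of $X$ then remains:
\begin{align*}
 |T_w(K)-T_w(0)|
 &\le\int_U\big(|X_{11}||\partial_2\psi|+C|e(X)||\partial_1\psi|\big)\,dx+C_K(g+\ell^2)\\
 &\le\int_U\sqrt{\cQ(X)}\,\big(\alpha^{-1/2}|\partial_2\psi|+C|\partial_1\psi|\big)\,dx+C_K(g+\ell^2).
\end{align*}
Now insert \eqref{eq:taylor}, where $W(\Id+X)=W(\nabla w)$. The term $C|X|^2$ contributes at most $C_K(g+\ell^2)$ by \eqref{eq:X}. By the Cauchy-Schwarz inequality the other term contributes at most $\sqrt{2g}\,\big(\sqrt{12K/\alpha}+C\big)$.
\end{proof}

\subsection{Healing of incomplete cracks}

Let $\ell_{\rm end}(w)=\cH\big(J_w\cap(Q_0\cup Q_K)\big)$ be the crack length in the two end squares of the window.

\begin{lemma}\label{lem:heal}
For $\lambda\in(0,1)$ and $\eps>0$ there is $\sigma=\sigma(K,\lambda,\eps)>0$ such that every $w\in SBV^2(U;\R^2)\cap L^\infty$ with $\cH(J_w)\le\lambda$ and $\int_UW(\nabla w)\,dx\le\sigma$ satisfies
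$$ |T_w(K)-T_w(0)|\le\eps+2\ell_{\rm end}(w). $$
\end{lemma}

\begin{proof}
Otherwise the inequality fails for a sequence $w_k\in SBV^2\cap L^\infty$ with $\cH(J_{w_k})\le\lambda$ and $\|d_{w_k}\|_{L^2}\to0$. Fix $\eta>0$ with $\lambda+\eta<1$ and $2\eta<\eps$.
\smallskip

\emph{Step 1: Passage to a limit.} Let $u$ be a component of $w_k$. By the coarea formula, for every $\Lambda>0$,
$$ \int_0^\Lambda\sum_{j\in\Z}|D\chi_{\{u>a+j\Lambda\}}|(U\setminus J_u)\,da=\int_U|\nabla u|\,dx\le C_K. $$
So for a large $\Lambda$, independent of $k$, there is $a$ such that all these level sets have finite perimeter and the sum is at most $\eta/2$. Define $\hat u=u-a-j\Lambda$ on $\{a+j\Lambda<u\le a+(j+1)\Lambda\}$. Only finitely many of these sets have positive measure, as $u$ is bounded. Doing this for both components, we obtain $\hat w_k\in SBV^2(U;\R^2)$ with
$$ |\hat w_k|\le2\Lambda,\qquad\nabla\hat w_k=\nabla w_k,\qquad\cH(J_{\hat w_k}\setminus J_{w_k})\le\eta. $$
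By Theorem \ref{thm:Amb} a subsequence of $\hat w_k$ converges to some $w\in SBV^2(U;\R^2)$, with
\begin{align}\label{eq:limit}
 \nabla w_k\weakly\nabla w,\qquad\cH(J_w)\le\lambda+\eta<1,\qquad\ell_{\rm end}(w)\le\liminf_k\ell_{\rm end}(w_k)+\eta.
\end{align}

\emph{Step 2: $\nabla w$ varies only on $J_w$.} Apply Lemma \ref{lem:grid} to $w_k$ with $s_k\to0$ so slowly that $s_k^{-1}\|d_{w_k}\|_{L^2}$ stays bounded. It shows that $\nabla w_k$ differs by a null sequence in $L^2$ from $\SO(2)$-valued maps which are bounded in $BV$. Hence $\nabla w\in\SO(2)$ a.e., that is, $d_w=0$.

Now apply Lemma \ref{lem:grid} to $w$ itself and let $s\to0$. Then $R^s\to\nabla w$ in $L^2$. Lower semicontinuity of the variation gives $\nabla w\in BV$ and
$$ |D\nabla w|(A)\le C\,\cH(J_w\cap\bar A)\qquad\text{for all open }A\subset U. $$
Letting $A$ shrink to a compact subset of $U\setminus J_w$ and using inner regularity, we find $|D\nabla w|(U\setminus J_w)=0$.
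\smallskip

\emph{Step 3: Slicing.} Let $Z_1\subset(0,K+1)$ and $Z_2\subset\omega$ be the projections of $J_w$ to the two axes, enlarged by null sets so as to be Borel. Both have measure at most $\cH(J_w)<1$, so their complements have positive measure. By Step 2 and slicing, $\nabla w$ is a function of $x_2$ alone a.e.\ on $\{x_2\notin Z_2\}$, and a function of $x_1$ alone a.e.\ on $\{x_1\notin Z_1\}$. These two regions intersect in the product of the two complements, so by Fubini's theorem both functions are a.e.\ equal to one constant $R\in\SO(2)$. In particular $\nabla w=R$ a.e.\ on $\{x_1\notin Z_1\}$. For $t=0$ and $t=K$ this gives
$$ |T_w(t)-R\e_1|\le2\,|Z_1\cap(t,t+1)|\le2\,\cH(J_w\cap Q_t). $$
Since $T_{w_k}(t)\to T_w(t)$, we conclude with \eqref{eq:limit} that
\begin{align*}
 \eps+2\liminf_k\ell_{\rm end}(w_k)&\le|T_w(K)-T_w(0)|\\
 &\le2\ell_{\rm end}(w)\le2\liminf_k\ell_{\rm end}(w_k)+2\eta.
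\end{align*}
This contradicts $2\eta<\eps$.
\end{proof}

\begin{corollary}\label{cor:window}
For $\lambda\in(0,1)$ there is $\sigma=\sigma(K,\lambda)>0$ such that every $w\in SBV^2(U;\R^2)\cap L^\infty$ with $\ell=\cH(J_w)\le\lambda$ and $g=\int_UW(\nabla w)\,dx\le\sigma$ satisfies
$$ |T_w(K)-T_w(0)|\le\Big(\sqrt{24K/\alpha}+C\Big)\sqrt g+\frac{\ell}{K}+2\ell_{\rm end}(w), $$
where $C$ depends only on $W$.
\end{corollary}

\begin{proof}
Let $\ell_0=(KC_K)^{-1}$ with $C_K$ from Lemma \ref{lem:bend}. If $\ell\le\ell_0$, use that lemma: $C_K\ell^2\le\ell/K$, and $C_Kg\le\sqrt g$ provided $\sigma\le C_K^{-2}$. If $\ell>\ell_0$, use Lemma \ref{lem:heal} with $\eps=\ell_0/K<\ell/K$.
\end{proof}

\subsection{The Gamma lim\,inf inequality}

\begin{proof}[Proof of Theorems \ref{thm:gamma}(i) and \ref{thm:comp}]
For Theorem \ref{thm:gamma}(i) we may assume that the $\liminf$ is finite and pass to a subsequence which realizes it. So in both cases we are in the situation of Section \ref{sec:seq}. In view of \eqref{eq:budget} and Lemma \ref{lem:comp} it suffices to prove that
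\begin{align}\label{eq:goal}
 \bar y'\in W^{1,2}\big((0,L)\setminus\Sigma;\R^2\big)\qquad\text{and}\qquad\frac{\alpha}{24}\int_{(0,L)\setminus\Sigma}|\bar y''|^2\,dt\le b.
\end{align}
Indeed, then $y=\bar y(x_1)$ belongs to $\cA$, $J_{\bar y}\cup J_{\bar y'}\subset\Sigma$, and $I^0(y)\le b+\beta\,\#\Sigma$.

Fix $\xi\in C_c^\infty((0,L)\setminus\Sigma;\R^2)$ and $K\in\N$. Since $\mu$ is finite, there is $\lambda\in(0,1)$ with $\mu(\{t\})<\lambda$ for all $t\in\supp\xi$. Write $A_h(t)=(t,t+(K+1)h)$. For small $h$ we have
$$ A_h(t)\subset(0,L)\quad\text{and}\quad\mu_h(A_h(t))\le\lambda\qquad\text{for all }t\in\supp\xi. $$
For if the second property failed at points $t_h\to t$, every closed interval centered at $t$ would have $\mu$-measure at least $\lambda$, and so $\mu(\{t\})\ge\lambda$. Moreover,
$$ g_h(t):=\int_{h^{-1}A_h(t)\times\omega}W(\nabla w^h)\,dx\le hb_h\to0. $$
Thus, for small $h$, Corollary \ref{cor:window} applies to $w^h$ on all the windows $h^{-1}A_h(t)\times\omega$ with $t\in\supp\xi$. In terms of
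$$ \tau_h(t):=T_{w^h}(t/h)=\frac1h\int_t^{t+h}\!\!\int_\omega\partial_1y^h(x)\,\zeta(x_2)\,dx_2\,dx_1 $$
it states that
$$ |\tau_h(t+Kh)-\tau_h(t)|\le\Big(\sqrt{24K/\alpha}+C\Big)\sqrt{g_h(t)}+m_h(t), $$
where
$$ m_h(t)=\tfrac1K\mu_h(A_h(t))+2\mu_h\big((t,t+h)\big)+2\mu_h\big((t+Kh,t+(K+1)h)\big). $$
By Fubini's theorem,
$$ \int_{\supp\xi}g_h\,dt\le(K+1)h^2b_h,\qquad\int_{\supp\xi}m_h\,dt\le6h\,\mu_h([0,L]). $$
Multiplying by $|\xi|/(Kh)$, integrating and using the Cauchy-Schwarz inequality, we obtain
\begin{align*}
 &\Big|\int\xi(t)\cdot\frac{\tau_h(t+Kh)-\tau_h(t)}{Kh}\,dt\Big|\\
 &\qquad\le\Big(\sqrt{24K/\alpha}+C\Big)\frac{\sqrt{K+1}}{K}\sqrt{b_h}\,\|\xi\|_{L^2}+\frac6K\,\mu_h([0,L])\,\|\xi\|_{L^\infty}.
\end{align*}
By Lemma \ref{lem:comp}, $\tau_h\to\bar y'$ in $L^2_{\rm loc}(0,L)$. Moving the difference quotient onto $\xi$, we see that the left-hand side tends to $|\int\xi'\cdot\bar y'\,dt|$. Letting first $h\to0$ and then $K\to\infty$ gives
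$$ \Big|\int_0^L\xi'\cdot\bar y'\,dt\Big|\le\sqrt{24\,b/\alpha}\;\|\xi\|_{L^2}. $$
As $\xi$ was arbitrary, \eqref{eq:goal} follows from the Riesz representation theorem.
\end{proof}

\subsection{Recovery sequences}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(ii)]
By part (i) it is enough to find, for $y\in\cA$, a sequence $y^h\to y$ with $\limsup I^h(y^h)\le I^0(y)$. The set $J_{\bar y}\cup J_{\bar y'}$ divides $(0,L)$ into finitely many intervals. On each of them $\bar y'=(\cos\theta,\sin\theta)^T$ with $\theta\in W^{1,2}$, and $\kappa=\theta'$.

We first reduce to smooth curves that stay away from the constraint. Let $p$ be the initial point of $\bar y$ on one of the intervals. On this interval, for $\eps\in(0,1)$,
$$ |\bar y-\eps p|\le(1-\eps)|\bar y|+\eps|\bar y-p|\le(1-\eps)M+\eps L<M. $$
Translate each piece in this way and then approximate $\theta$ in $W^{1,2}$ by smooth functions, keeping the new initial point. This produces $y_k\in\cA$ with $\|y_k\|_{L^\infty}<M$, smooth up to the ends of the intervals, such that $y_k\to y$ uniformly and $\limsup I^0(y_k)\le I^0(y)$. By a diagonal argument we may assume that $\bar y$ itself is piecewise smooth with $\|\bar y\|_{L^\infty}<M$.

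Let $\gamma$ be a minimizer in \eqref{eq:alpha}, let $R=(\bar y'\mid(\bar y')^\perp)$, and define on each interval
$$ y^h(x)=\bar y(x_1)+hx_2\,(\bar y')^\perp(x_1)-\tfrac12h^2x_2^2\,\kappa(x_1)R(x_1)\gamma. $$
Since $(\bar y'')^\perp=-\kappa\bar y'$, we have, uniformly in $x$,
$$ R^T\nabla_hy^h=\Id-hx_2\,\kappa\,(\e_1\mid\gamma)+O(h^2). $$
Thus $y^h\to y$ uniformly, $y^h\in\cA^h$ for small $h$, and $h^{-2}W(\nabla_hy^h)\to\frac\alpha2x_2^2\kappa^2$ uniformly. The integral of this limit over $\Omega$ is $\frac{\alpha}{24}\int_0^L|\kappa|^2\,dt$. Finally $J_{y^h}\subset(J_{\bar y}\cup J_{\bar y'})\times\omega$ has normal $\pm\e_1$, so the surface energy is at most $\beta\,\#(J_{\bar y}\cup J_{\bar y'})$.
\end{proof}

\end{document}
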